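\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\PD}{\mathbf{PD}}
\newcommand{\iv}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\coker}{coker}

\title{An Isometry Theorem for Generalized Interleavings\\ of Persistence Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that two interval decomposable persistence modules are $(\tau,\sigma)$-interleaved if and only if their persistence diagrams admit a matching that satisfies explicit endpoint inequalities. This sharpens the generalized algebraic stability theorem of Harker, Kram\'ar, Levanger, and Mischaikow to an equivalence. The index sets are arbitrary totally ordered sets, the maps $\tau$ and $\sigma$ need not be invertible or continuous, and no finiteness condition is placed on the modules. As applications, we characterize the diagrams of sampled and of q-tame interleaved modules, and we prove a matching theorem for a single morphism without finiteness conditions.
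\end{abstract}

\section{Introduction}

A persistence diagram that is computed from data is usually an approximation of the diagram of interest, and the quality of the approximation often varies with the scale. Sampling a filtration at finitely many values, or thinning a point cloud as the scale grows, produces errors that are described by discontinuous, non-invertible functions. In this paper we determine exactly what such a description says about the diagrams.

Throughout, vector spaces are over a fixed field $\sk$ and may have any dimension.

\begin{defn}
A \emph{persistence module} $V$ over a preordered set $P$ is a functor from $P$ to vector spaces. We write $V_p$ for its spaces and $\varphi_V(p,q)$ for its transition maps. It is \emph{pointwise finite dimensional (PFD)} if every $V_p$ has finite dimension.
\end{defn}

The stability of persistence diagrams goes back to \cite{CEH,CCGGO}, and its converse to \cite{Les}. Bauer and Lesnick \cite{BL} showed that two PFD modules over $\R$ are $\delta$-interleaved exactly when their diagrams are $\delta$-matched. Bjerkevik \cite{Bje} gave a proof by ranks of matrices and Hall's theorem, and Moy \cite{Moy} recently gave a proof for locally finite modules by matrix reduction. These results concern uniform shifts. Harker, Kram\'ar, Levanger, and Mischaikow \cite[Theorem 4.1]{HKLM} extended the forward implication to the $(\tau,\sigma)$-interleavings of \cite{BdSS}, for PFD modules over $\R$. Their matching passes through the reindexed module $W\circ\tau$, so it sees $W$ only on the image of $\tau$. Meehan and Meyer proved an isometry theorem for uniformly weighted finite chains, among other posets \cite{MM1}. For general weights they obtained one after enlarging the index set \cite{MM2}.

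Our main result, Theorem~\ref{thm:main}, replaces the conclusion of \cite[Theorem 4.1]{HKLM} by a necessary and sufficient condition, and it holds for all direct sums of interval modules over all totally ordered sets. For half-open real intervals it reads as follows. The pair $(V,W)$ is $(\tau,\sigma)$-interleaved if and only if there is a matching in which matched bars $[x,y)$ of $V$ and $[x',y')$ of $W$ satisfy
\begin{equation}\label{eq:halfopen}
x'\le\tau(x),\qquad x\le\sigma(x'),\qquad y'\le\tau(y),\qquad y\le\sigma(y'),
\end{equation}
and unmatched bars satisfy $y\le\sigma\tau(x)$ and $y'\le\tau\sigma(x')$, respectively.

For a concrete comparison, let $\tau$ round up to an even integer, let $\sigma$ round up to an odd integer, and put
\[
V=\sk_{[1,7)}\oplus\sk_{[2,6)},\qquad W=\sk_{[2,7)}\oplus\sk_{[1,6)}.
\]
These modules are isomorphic on the even integers and on the odd integers, and each is interleaved with itself. Hence the conclusion of \cite[Theorem 4.1]{HKLM} holds for $(V,W)$ with $(\tau,\sigma)$, and also for $(W,V)$ with $(\sigma,\tau)$. However, $[2,6)$ must be matched, and \eqref{eq:halfopen} requires its partner to have $1<x'\le2$ and $5<y'\le6$. Neither bar of $W$ qualifies, so no interleaving exists.

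The removal of the PFD hypothesis is the harder part. An earlier arXiv version of \cite{Bje} treats uniform shifts without that hypothesis, and we do not claim the resulting equality of the interleaving and bottleneck distances as new. For infinite diagrams, however, neither matchings with arbitrarily small extra error nor Hall's condition on finite sets yields an exact matching (Remark~\ref{rem:infinite}). To our knowledge, the exact statement is new even for uniform shifts. We follow Bjerkevik's plan of verifying Hall's condition by a rank computation. The new ingredient is a lemma on shortest cycles, which lets us confine each bar in advance to finitely many partners while keeping Hall's condition.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation for diagrams, interleavings, and matchings. Section~\ref{sec:matrix} proves a matching theorem for infinite matrices, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from it. Section~\ref{sec:apps} treats sampled modules, q-tame modules, and single morphisms, and it ends with a table comparing our bounds with those of \cite{HKLM}.

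\section{Preliminaries}\label{sec:prelim}

This section collects the definitions and elementary facts that are used later.

\subsection{Persistence Modules and Persistence Diagrams}

A subset $K$ of a preordered set $(P,\preceq)$ is \emph{convex} if $p\preceq q\preceq r$ and $p,r\in K$ imply $q\in K$. In that case there is a module $\sk_K$ that equals $\sk$ on $K$ and $0$ elsewhere, with identity maps inside $K$.

Let $S$ be a \emph{chain}, that is, a totally ordered set. The set $\E(S)$ of lower sets of $S$ is a chain under inclusion, which we write as $\le$. For $S=\R$ it is the set of decorated points used in \cite{HKLM}. An \emph{interval} is a nonempty convex subset of $S$. Each interval has the form
\[
\iv bd:=d\setminus b
\]
for a unique pair $b<d$ in $\E(S)$.

\begin{defn}
A module $V$ over $S$ is \emph{interval decomposable} if $V\cong\bigoplus_{i\in A}\sk_{I_i}$ for some family of intervals. This family is the \emph{persistence diagram} $\PD(V)$, and its members are the \emph{bars} of $V$.
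\end{defn}

The diagram is unique up to reindexing \cite{Azu}. Every PFD module over a chain is interval decomposable \cite{CB,BCB}, and so is every module over a finite chain, whatever its dimensions \cite{CdSGO}. For interval decomposable modules $V$ and $W$ we always write
\[
V=\bigoplus_{i\in A}\sk_{I_i},\quad I_i=\iv{b_i}{d_i},\qquad\qquad
W=\bigoplus_{j\in B}\sk_{J_j},\quad J_j=\iv{b'_j}{d'_j}.
\]
The corresponding bases of $V_s$ and $W_t$ are $\{v_i:s\in I_i\}$ and $\{w_j:t\in J_j\}$. A basis vector \emph{occurs} in a vector if its coefficient there is nonzero.

\subsection{Persistence Module Interleavings}

Let $S$ and $T$ be chains, and let $V$ and $W$ be modules over $S$ and $T$. Monotone maps $\tau\colon S\to T$ and $\sigma\colon T\to S$ form a \emph{translation pair} if $s\le\sigma\tau(s)$ and $t\le\tau\sigma(t)$ for all $s,t$. A \emph{$(\tau,\sigma)$-interleaving} \cite{BdSS,HKLM} consists of morphisms $\phi\colon V\to W\circ\tau$ and $\psi\colon W\to V\circ\sigma$ with
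\[
\psi_{\tau(s)}\phi_s=\varphi_V(s,\sigma\tau(s)),\qquad \phi_{\sigma(t)}\psi_t=\varphi_W(t,\tau\sigma(t)).
\]
As in \cite{CdSGO,BdSS2,EMY}, we regard an interleaving as one module over a larger index set.

\begin{defn}
A \emph{gluing} $P$ of $S$ and $T$ is a preorder $\preceq$ on $S\sqcup T$ that restricts to the given orders. The pair $(V,W)$ is \emph{$P$-interleaved} if some module over $P$ restricts to $V$ on $S$ and to $W$ on $T$.
\end{defn}

A \emph{$P$-morphism} from $V$ to $W$ is a family of linear maps $\phi_{s,t}\colon V_s\to W_t$, for $s\preceq t$, such that $\varphi_W(t,t')\phi_{s,t}\varphi_V(s',s)=\phi_{s',t'}$ whenever $s'\le s\preceq t\le t'$. Thus a $P$-interleaving is a pair of $P$-morphisms $\phi$ and $\psi$, in opposite directions, that satisfy
\begin{equation}\label{eq:half}
\psi_{t,s'}\phi_{s,t}=\varphi_V(s,s')\qquad\text{for all } s\preceq t\preceq s',
\end{equation}
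together with the same identity with $V$ and $W$ exchanged.

A translation pair defines a gluing, in which $s\preceq t$ means $\tau(s)\le t$ and $t\preceq s$ means $\sigma(t)\le s$. The formula $\phi_{s,t}=\varphi_W(\tau(s),t)\phi_s$ and its analogue for $\psi$ identify $(\tau,\sigma)$-interleavings with $P$-interleavings.

For any gluing, define monotone maps $\tau^\star\colon\E(T)\to\E(S)$ and $\sigma^\star\colon\E(S)\to\E(T)$ by
\[
\tau^\star(e)=\{s\in S: s\preceq t\text{ for some }t\in e\},\qquad
\sigma^\star(e)=\{t\in T: t\preceq s\text{ for some }s\in e\}.
\]
For a translation pair these are the preimage maps of $\tau$ and $\sigma$, as in \cite{HKLM}.

\begin{defn}
The \emph{core} of an interval $I\subseteq S$ is
\[
C(I)=\{t\in T: s\preceq t\preceq s'\text{ for some }s,s'\in I\},
\]
and $I$ is \emph{trivial} if $C(I)=\emptyset$. The same terms apply to intervals in $T$. Intervals $\iv bd\subseteq S$ and $\iv{b'}{d'}\subseteq T$ are \emph{compatible} if
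\begin{equation}\label{eq:compat}
\tau^\star(b')\le b,\qquad \tau^\star(d')\le d,\qquad \sigma^\star(b)\le b',\qquad \sigma^\star(d)\le d'.
\end{equation}
\end{defn}

The convex hull of $I$ in $P$ is $I\cup C(I)$, so $I$ is trivial exactly when it is convex in $P$. For a translation pair this means that $I\cap\sigma\tau(I)=\emptyset$.

\begin{lem}\label{lem:convex}
Intervals $I\subseteq S$ and $J\subseteq T$ are compatible if and only if $I\cup J$ is convex in $P$. In that case $C(I)\subseteq J$.
\end{lem}

\begin{proof}
The inequalities \eqref{eq:compat} say that $b\cup b'$ and $d\cup d'$ are lower sets of $P$. Their difference $I\cup J$ is then convex.

Conversely, let $I\cup J$ be convex, and let $s\preceq t$. If $s\notin b$ and $t\in b'$, then $t$ lies above a point of $I$ and below a point of $J$, although $t\notin J$. If $s\notin d$ and $t\in d'$, then $s$ lies above a point of $I$ and below a point of $J$, although $s\notin I$. Both are impossible, which gives the first two inequalities. The other two follow by symmetry. The last assertion is immediate from convexity.
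\end{proof}

\subsection{Matchings}

A \emph{matching} between sets $A$ and $B$ is a bijection from a subset of $A$ to a subset of $B$. A matching of diagrams is a matching of their index sets. We use two classical facts.

\begin{thm}[M.~Hall \cite{Hall}]\label{thm:hall}
Let $(N(i))_{i\in A}$ be any family of finite subsets of $B$. If $|\bigcup_{i\in A_0}N(i)|\ge|A_0|$ for every finite $A_0\subseteq A$, then there is an injection $\pi\colon A\to B$ with $\pi(i)\in N(i)$ for all $i$.
\end{thm}

\begin{lem}\label{lem:cb}
Let $A'\subseteq A$ and $B'\subseteq B$, and let $p\colon A'\to B$ and $q\colon B'\to A$ be injections. Then some matching made of pairs $(i,p(i))$ and $(q(j),j)$ covers both $A'$ and $B'$.
\end{lem}

\begin{proof}
This is the Cantor--Bernstein argument. Let $B_1$ consist of the elements of $B'$ that are reached from $B'\setminus p(A')$ by zero or more applications of the partial map $pq$. For $i\in A'$ with $p(i)\in B'$, we have $p(i)\in B_1$ if and only if $i\in q(B_1)$. Hence the pairs $(q(j),j)$ for $j\in B_1$ and $(i,p(i))$ for $i\in A'\setminus q(B_1)$ form the required matching.
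\end{proof}

We also note that \emph{a nested family of finite sets has countable union}, because it has at most one member of each cardinality.

\section{Matrix Matching Theorem}\label{sec:matrix}

In this section we extract a matching from a matrix that has an approximate left inverse. For $\nu=1,2$, let $X_\nu$ and $Y_\nu$ be chains, with monotone maps $\alpha_\nu\colon Y_\nu\to X_\nu$ and $\beta_\nu\colon X_\nu\to Y_\nu$. Let $A$ and $B$ be disjoint sets, with arbitrary maps $x_\nu\colon A\to X_\nu$ and $y_\nu\colon B\to Y_\nu$. In the applications, the two coordinates are birth and death.

\begin{defn}
For $i,i'\in A$ and $j\in B$, write
\begin{align*}
i\to j&\quad\text{if } \alpha_\nu(y_\nu(j))\le x_\nu(i)\text{ for }\nu=1,2,\\
j\to i&\quad\text{if } \beta_\nu(x_\nu(i))\le y_\nu(j)\text{ for }\nu=1,2,\\
i'\ll i&\quad\text{if } x_\nu(i')<x_\nu(i)\text{ for }\nu=1,2.
\end{align*}
Write $i\leftrightarrow j$ if both $i\to j$ and $j\to i$.
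\end{defn}

Given scalars $f_{ji}$ and $g_{ij}$ for $i\in A$ and $j\in B$, let $\Gamma$ be the directed graph on $A$ with an arc from $i$ to $i'$ whenever $g_{i'j}f_{ji}\ne0$ for some $j$. Its \emph{components} are the classes of mutually reachable vertices.

\begin{thm}\label{thm:matrix}
Suppose that the following hold.
\begin{enumerate}[(i)]
\item If $f_{ji}\ne0$ then $i\to j$, and if $g_{ij}\ne0$ then $j\to i$.
\item Whenever $i'\not\ll i$, the set $\{j: f_{ji}\ne0,\ j\to i'\}$ is finite and $\sum_j g_{i'j}f_{ji}=\delta_{i'i}$.
\item Every component of $\Gamma$ is countable.
\end{enumerate}
Then there is an injection $\pi\colon A\to B$ with $i\leftrightarrow\pi(i)$ for all $i\in A$.
\end{thm}

Condition (iii) holds if every column $(f_{ji})_{j}$ and every column $(g_{ij})_{i}$ has countable support, since each vertex then reaches only countably many others.

The proof of Theorem~\ref{thm:matrix} rests on the next lemma. Loops count as directed cycles of length one.

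\begin{lem}\label{lem:cycle}
Let $\mathcal F$ be a set of pairs $(i,j)\in A\times B$ with $i\to j$. Draw an arc from $(i,j)$ to $(i',j')$ whenever $j\to i'$. Let $(i_r,j_r)$, for $r\in\mathbb Z/n$, be a shortest directed cycle in $\mathcal F$. Then
\[
i_{r+1}\leftrightarrow j_r\qquad\text{and}\qquad i_{r+1}\not\ll i_r\qquad\text{for every }r.
\]
\end{lem}

\begin{proof}
We have $j_r\to i_{s+1}$ if and only if $s=r$, since any other such arc would close a shorter cycle. Put $p_\nu(r)=x_\nu(i_{r+1})$ and $q_\nu(r)=y_\nu(j_r)$. For $r\ne s$, the failure of $j_r\to i_{s+1}$ gives a coordinate $\nu$ with
\[
\beta_\nu(p_\nu(r))\le q_\nu(r)<\beta_\nu(p_\nu(s))\le q_\nu(s).
\]
Thus $p_\nu(r)<p_\nu(s)$ and $q_\nu(r)<q_\nu(s)$. Exchanging $r$ and $s$ gives the opposite strict inequalities, necessarily in the other coordinate. It follows that no two of the $i_r$ are related by $\ll$. It also follows that, for each $\nu$, the functions $p_\nu$ and $q_\nu$ are injective and induce the same total order on $\mathbb Z/n$.

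Fix $r$ and $\nu$, and let $L=\{s:p_\nu(s)\le p_\nu(r)\}$. The injection $s\mapsto s+1$ cannot map $L$ into the smaller set $L\setminus\{r\}$. So there is an $s$ with $p_\nu(s)\le p_\nu(r)\le p_\nu(s+1)$, and then $q_\nu(r)\le q_\nu(s+1)$. Since $i_{s+1}\to j_{s+1}$,
\[
\alpha_\nu(q_\nu(r))\le\alpha_\nu(q_\nu(s+1))\le p_\nu(s)\le p_\nu(r).
\]
This holds for both values of $\nu$, so $i_{r+1}\to j_r$. The relation $j_r\to i_{r+1}$ is given.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
By (iii), there is a function $m\colon A\to\N$ that is injective on each component of $\Gamma$. For $i'\in A$, let $N(i')$ be the set of all $j$ such that $i'\leftrightarrow j$ and
\[
f_{ji}\ne0\quad\text{for some $i$ in the component of $i'$ with $m(i)\le m(i')$ and $i'\not\ll i$.}
\]
There are finitely many such $i$, so $N(i')$ is finite by (ii).

Let $A_0\subseteq A$ be finite, put $B_0=\bigcup_{i\in A_0}N(i)$, and define the $A_0\times A_0$ matrix $H$ by
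\[
H_{i'i}=\sum_{j\in B_0}g_{i'j}f_{ji}.
\]
Its rank is at most $|B_0|$. We show that $H-\mathrm{Id}$ is nilpotent. Then $|A_0|\le|B_0|$, and Theorem~\ref{thm:hall} completes the proof.

Say that there is a \emph{step} from $i$ to $i'$ if $H_{i'i}\ne\delta_{i'i}$. It suffices to show that the steps form no directed cycle. Steps are of two kinds.
\begin{enumerate}[(a)]
\item We have $i'\ll i$. Then $i'\ne i$, so $H_{i'i}\ne0$.
\item We have $i'\not\ll i$. Then (ii) gives some $j\notin B_0$ with $g_{i'j}f_{ji}\ne0$.
\end{enumerate}
In both cases the step is an arc of $\Gamma$. Hence a cycle of steps lies in one component. It contains a step of kind (b), because $\ll$ is a strict partial order.

Suppose that such a cycle exists. For each of its steps of kind (b), from $i$ to $i'$, choose $j$ as in (b), and let $\mathcal F$ be the set of the resulting pairs $(i,j)$. By (i), $i\to j$ and $j\to i'$. The next step of kind (b) along the cycle starts at some $i''$ with $i''=i'$ or $i''\ll i'$. Since the maps $\beta_\nu$ are monotone, $j\to i''$. So every element of the finite nonempty set $\mathcal F$ has an outgoing arc, and $\mathcal F$ contains a directed cycle.

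Take a shortest one, $(i_r,j_r)_r$, and choose $r$ so that $m(i_{r+1})$ is largest. Then $m(i_r)\le m(i_{r+1})$ and $f_{j_ri_r}\ne0$. By Lemma~\ref{lem:cycle}, $j_r\in N(i_{r+1})\subseteq B_0$. This contradicts the choice of $j_r$.
\end{proof}

\section{Isometry Theorem for Generalized Interleavings}\label{sec:main}

We now prove the main result. A matching of diagrams is \emph{admissible} if all matched pairs satisfy \eqref{eq:compat} and all unmatched bars, on either side, are trivial.

\begin{thm}\label{thm:main}
Let $P$ be a gluing of chains $S$ and $T$, and let $V$ and $W$ be interval decomposable modules over $S$ and $T$. The following are equivalent.
\begin{enumerate}[(i)]
\item The pair $(V,W)$ is $P$-interleaved.
\item There is an admissible matching between $\PD(V)$ and $\PD(W)$.
\item Up to isomorphism, $V$ and $W$ are the restrictions of a direct sum of modules $\sk_K$ with $K\subseteq P$ convex.
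\end{enumerate}
In particular, for a translation pair, $(V,W)$ is $(\tau,\sigma)$-interleaved if and only if there is a matching whose pairs satisfy \eqref{eq:compat} and whose unmatched bars $I$ of $V$ and $J$ of $W$ satisfy $I\cap\sigma\tau(I)=\emptyset$ and $J\cap\tau\sigma(J)=\emptyset$.
\end{thm}

We use Section~\ref{sec:matrix} with $(x_1(i),x_2(i))=(b_i,d_i)$, $(y_1(j),y_2(j))=(b'_j,d'_j)$, $\alpha_\nu=\tau^\star$, and $\beta_\nu=\sigma^\star$. Then $i\leftrightarrow j$ means that $I_i$ and $J_j$ are compatible. The first lemma extends the usual matrix description of a morphism, as in \cite{Bje,Moy}, to gluings and infinite sums.

\begin{lem}\label{lem:coeff}
Let $\phi$ be a $P$-morphism from $V$ to $W$. There are scalars $f_{ji}$ such that
\[
\phi_{s,t}(v_i)=\sum_{j\,:\,t\in J_j}f_{ji}w_j\qquad\text{whenever $s\in I_i$ and $s\preceq t$},
\]
with finitely many nonzero terms in each sum. Moreover, $f_{ji}\ne0$ implies $i\to j$, and each column of $f$ has countable support.
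\end{lem}

\begin{proof}
For $(s,t)\in I_i\times J_j$ with $s\preceq t$, consider the coefficient of $w_j$ in $\phi_{s,t}(v_i)$. It does not change when $s$ decreases in $I_i$ or $t$ increases in $J_j$. Hence it is the same for all such pairs. Call it $f_{ji}$, and put $f_{ji}=0$ if there is no such pair.

Let $f_{ji}\ne0$, and fix one such pair $(s_0,t_0)$. If $\tau^\star(b'_j)\not\le b_i$, there are $s\notin b_i$ and $t\in b'_j$ with $s\preceq t$. Replacing $s$ by $\min(s,s_0)$, we may assume that $s\in I_i$. Then $\phi_{s,t_0}$ factors through $W_t$, so $w_j$ does not occur in $\phi_{s,t_0}(v_i)$, a contradiction. If $\tau^\star(d'_j)\not\le d_i$, there are $s\notin d_i$ and $t\in d'_j$ with $s\preceq t$. Replacing $t$ by $\max(t,t_0)$, we may assume that $t\in J_j$. Then $\phi_{s_0,t}(v_i)=\phi_{s,t}\varphi_V(s_0,s)(v_i)=0$, again a contradiction. So $i\to j$.

Finally, fix $i$. For each $t\in T$ that lies above a point of $I_i$, put $Z_t=\{j:f_{ji}\ne0,\ t\in d'_j\}$. For $j\in Z_t$, the relation $i\to j$ gives $t\notin b'_j$, and so $t\in J_j$. Thus $Z_t$ is finite. The sets $Z_t$ are nested and cover the support of column $i$, which is therefore countable.
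\end{proof}

\begin{prop}\label{prop:half}
Let $\phi$ and $\psi$ be $P$-morphisms that satisfy \eqref{eq:half}. Then there is an injection that sends each nontrivial bar of $V$ to a compatible bar of $W$.
\end{prop}

\begin{proof}
Let $f$ and $g$ be the matrices of $\phi$ and $\psi$, restricted to the set $A'\subseteq A$ of nontrivial bars. Lemma~\ref{lem:coeff} gives conditions (i) and (iii) of Theorem~\ref{thm:matrix}.

To check (ii), let $i,i'\in A'$ with $i'\not\ll i$. If $b_i\le b_{i'}$, choose $t\in C(I_{i'})$, and note that every point of $I_{i'}$ lies above a point of $I_i$. Otherwise $d_i\le d_{i'}$. Then choose $t\in C(I_i)$, and note that every point of $I_i$ lies below a point of $I_{i'}$. In both cases we obtain
\[
s\preceq t\preceq s'\qquad\text{with } s\in I_i\text{ and } s'\in I_{i'}.
\]
Suppose that $f_{ji}\ne0$ and $j\to i'$. From $\tau^\star(b'_j)\le b_i$ we get $t\notin b'_j$, and from $\sigma^\star(d_{i'})\le d'_j$ we get $t\in d'_j$. So $t\in J_j$, and $w_j$ occurs in $\phi_{s,t}(v_i)$. Hence there are finitely many such $j$. They include every $j$ with $g_{i'j}f_{ji}\ne0$. Consequently $\sum_jg_{i'j}f_{ji}$ is the coefficient of $v_{i'}$ in
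\[
\psi_{t,s'}\phi_{s,t}(v_i)=\varphi_V(s,s')(v_i),
\]
which is $\delta_{i'i}$. Theorem~\ref{thm:matrix} now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). Apply Proposition~\ref{prop:half} in both directions, and combine the two injections by Lemma~\ref{lem:cb}. This gives (ii). Assume (ii). The unions of matched pairs are convex by Lemma~\ref{lem:convex}, and the unmatched bars are convex because they are trivial. The sum of the corresponding modules $\sk_K$ gives (iii). Clearly (iii) implies (i).
\end{proof}

Since the equivalence holds for each translation pair, any assignment of sizes to translation pairs gives equal interleaving and bottleneck distances. Over $\R$, the conditions can be expressed in real endpoints. For monotone $\tau\colon\R\to\R$ and $x\in[-\infty,\infty]$, put $\tau_R(x)=\inf\{\tau(s):s>x\}$. We use the conventions $\inf\emptyset=\infty$ and $\tau(\infty)=\infty$.

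\begin{prop}\label{prop:real}
Let $(\tau,\sigma)$ be a translation pair on $\R$. Let $I$ have endpoints $x\le y$, and let $J$ have endpoints $x'\le y'$.
\begin{enumerate}[(i)]
\item If $I=[x,y)$ and $J=[x',y')$, then compatibility is equivalent to \eqref{eq:halfopen}, and $I$ is trivial if and only if $y\le\sigma\tau(x)$.
\item For intervals of any type, compatibility implies
\[
x'\le\tau_R(x),\qquad x\le\sigma_R(x'),\qquad y'\le\tau_R(y),\qquad y\le\sigma_R(y').
\]
If $|C(I)|\le1$ then $y\le\sigma_R\tau_R(x)$, and if $|C(J)|\le1$ then $y'\le\tau_R\sigma_R(x')$.
\end{enumerate}
\end{prop}

\begin{proof}
The inequality $\tau^\star(e')\le e$ says that $s\notin e$ implies $\tau(s)\notin e'$. This gives the assertions on compatibility. By monotonicity, $[x,y)$ meets its image under $\sigma\tau$ exactly when $\sigma\tau(x)<y$.

Suppose that $\sigma_R\tau_R(x)<y$. Choose real numbers $t'>t>\tau_R(x)$ with $\sigma(t')<y$, and then $s>x$ with $\tau(s)<t$. We have $x<s\le\sigma\tau(s)\le\sigma(t')<y$, so $s$ and $\sigma(t')$ lie in $I$. Hence $t,t'\in C(I)$. The statement for $J$ is symmetric.
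\end{proof}

The next two remarks explain why a new construction of the matching is needed.

\begin{rem}
The induced matching used in \cite{HKLM} need not be admissible; compare \cite{MM2}. Let $\tau$ and $\sigma$ be the rounding maps of the introduction. Pairing $[\frac12,6)$ with $[2,6)$, and $[1,5)$ with $[0,5)$, is admissible and defines an interleaving. The image of $\phi$ has bars $[\frac12,4]$ and $[1,4]$, and $W\circ\tau$ has bars $(-2,4]$ and $(0,4]$. The induced matching pairs these in order of birth. It therefore sends $[\frac12,6)$ to $[0,5)$, although $6>\sigma(5)$.
\end{rem}

\begin{rem}\label{rem:infinite}
Let $\tau(t)=\sigma(t)=t+1$. Give $V$ the bars $I_0=[0,10)$ and $I_n=[1+\frac1n,9+\frac1n)$, and give $W$ the bars $J_n=[\frac1n,10+\frac1n)$, for $n\ge1$. The bar $I_0$ is compatible with every $J_n$, while $I_n$ is compatible only with $J_n$. Every finite set of bars can be matched to compatible bars. There is also a $(1+\varepsilon)$-matching for every $\varepsilon>0$: for large $N$, send $I_0$ to $J_N$, send $I_n$ to $J_n$ for $1\le n<N$, and send $I_n$ to $J_{n+1}$ for $n\ge N$. Yet there is no admissible matching. By Theorem~\ref{thm:main}, the modules are not $1$-interleaved.
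\end{rem}

\section{Applications}\label{sec:apps}

The first two applications concern modules that need not be interval decomposable. The third uses Theorem~\ref{thm:matrix} to study a single morphism.

\subsection{Sampling on two different grids}

Let $(\tau,\sigma)$ be a translation pair on $\R$, with gluing $P$. Suppose that the two modules are observed on finite sets $S_0,T_0\subset\R$. The restriction $P_0$ of $P$ to $S_0\sqcup T_0$ is a gluing, although it need not come from a translation pair.

\begin{prop}
Modules $V$ over $S_0$ and $W$ over $T_0$ are the restrictions of some $(\tau,\sigma)$-interleaved pair of modules over $\R$ if and only if their diagrams have a matching that is admissible for $P_0$.
\end{prop}

\begin{proof}
Modules over finite chains are interval decomposable, and a $P$-interleaving restricts to a $P_0$-interleaving. So necessity follows from Theorem~\ref{thm:main}. For sufficiency, take the convex sets $K\subseteq P_0$ of Theorem~\ref{thm:main}(iii). The convex hull $\overline K$ of $K$ in $P$ satisfies $\overline K\cap P_0=K$. Hence $\bigoplus\sk_{\overline K}$ provides the required pair.
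\end{proof}

To make this explicit, describe a bar by its first sample $x$ and by the first sample $y$ after it, with $y=\infty$ if there is none. Let $z^\flat$ be the last sample before $z$ in the same grid, or $-\infty$ if there is none. Then \eqref{eq:compat} becomes
\[
(x')^\flat<\tau(x),\qquad x^\flat<\sigma(x'),\qquad (y')^\flat<\tau(y),\qquad y^\flat<\sigma(y').
\]

\subsection{Persistence diagrams of q-tame modules}

A module $V$ over a chain is \emph{q-tame} if $\varphi_V(s,s')$ has finite rank whenever $s<s'$. A \emph{q-tame diagram} is a family of intervals, each with at least two points, such that only finitely many members contain any two given distinct points. It is a \emph{diagram of $V$} if, for all $s<s'$, the rank of $\varphi_V(s,s')$ equals the number of members that contain $s$ and $s'$. Every q-tame module over $\R$ has such a diagram, namely its decorated persistence diagram \cite{CdSGO}.

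\begin{thm}\label{thm:qtame}
Let $P$ be a gluing of $S$ and $T$, and let $(I_i)_{i\in A}$ and $(J_j)_{j\in B}$ be q-tame diagrams in $S$ and $T$. They are the diagrams of some $P$-interleaved pair of q-tame modules if and only if there is a matching of compatible pairs in which the core of every unmatched interval has at most one point.
\end{thm}

\begin{proof}
Given such a matching, take the sum of the modules $\sk_K$, where $K$ runs over the unions of matched pairs and the convex hulls of unmatched intervals. Its restrictions have the prescribed bars, together with one-point bars. The latter do not affect ranks between distinct points.

Conversely, let $(V,W)$ be $P$-interleaved with the given diagrams. Let $A'$ be the set of $i$ for which $C(I_i)$ contains two points $t_i<t'_i$. For $i\in A'$, choose $s_i,s'_i\in I_i$ with $s_i\preceq t_i<t'_i\preceq s'_i$. Then $s_i<s'_i$. Let $N(i)$ be the set of $j$ such that $J_j$ is compatible with $I_i$. Each such $J_j$ contains $t_i$ and $t'_i$, so $N(i)$ is finite.

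Let $A_0\subseteq A'$ be finite. Let $B_0$ be the finite set of $j$ such that $t_i,t'_i\in J_j$ for some $i\in A_0$. Choose a finite set $P_0=S_0\sqcup T_0\subseteq P$ that contains $s_i,s'_i,t_i,t'_i$ for all $i\in A_0$. For each incompatible pair $(i,j)\in A_0\times B_0$, include in $P_0$ three points that witness the non-convexity of $I_i\cup J_j$.

The restrictions of $V$ and $W$ to $S_0$ and $T_0$ are interval decomposable. By inclusion--exclusion, the ranks determine their bars with at least two points. These bars are therefore the sets $I_i\cap S_0$ and $J_j\cap T_0$ that have at least two points, counted with multiplicity. For $i\in A_0$, the bar $I_i\cap S_0$ is nontrivial in $P_0$. Theorem~\ref{thm:main} matches it to a bar that contains $t_i$ and $t'_i$, and hence to some $J_j\cap T_0$ with $j\in B_0$. By Lemma~\ref{lem:convex} and the choice of $P_0$, we have $j\in N(i)$.

Thus $(N(i))_{i\in A'}$ satisfies the hypothesis of Theorem~\ref{thm:hall}. Repeat the argument with $V$ and $W$ exchanged, and apply Lemma~\ref{lem:cb}.
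\end{proof}

In particular, the bounds of Proposition~\ref{prop:real}(ii) hold for all $(\tau,\sigma)$-interleaved q-tame modules over $\R$. The converse is stated for diagrams because they do not determine the modules; for instance, they omit one-point bars.

\subsection{Matchings from a single morphism}

Let $\rho\colon S\to S$ be a \emph{translation map}, that is, a monotone map with $s\le\rho(s)$ for all $s$. Write $\rho^\star$ for its preimage map on $\E(S)$. A module $U$ is \emph{$\rho$-trivial} if all maps $\varphi_U(s,\rho(s))$ vanish, and an interval $I$ is \emph{$\rho$-nontrivial} if $I\cap\rho(I)\ne\emptyset$. The following is a counterpart of the generalized induced matching theorem \cite[Theorem 3.2]{HKLM} for arbitrary diagrams. Unlike the induced matching, the matching obtained here is not canonical.

\begin{thm}\label{thm:single}
Let $\phi\colon V\to W$ be a morphism of interval decomposable modules over a chain $S$. Suppose that $\ker\phi$ is $\kappa$-trivial and $\coker\phi$ is $\rho$-trivial, for translation maps $\kappa$ and $\rho$. Then there is a matching in which matched bars $\iv bd$ and $\iv{b'}{d'}$ intersect and satisfy
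\[
\rho^\star(b)\le b'\le b,\qquad \kappa^\star(d)\le d'\le d.
\]
It covers every $\kappa$-nontrivial bar of $V$, and every $\rho$-nontrivial bar of $W$ that has a least element.
\end{thm}

The last restriction cannot be dropped. The natural map $\bigoplus_{n\ge2}\sk_{[1/n,1)}\to\sk_{(0,1)}$ is surjective, so we may take $\rho(t)=t$ and $\kappa(t)=t+1$. No bar of its domain has the same birth as $(0,1)$.

\begin{proof}
In the notation of Section~\ref{sec:matrix}, take $\alpha_1=\alpha_2=\mathrm{id}$, $\beta_1=\rho^\star$, and $\beta_2=\kappa^\star$. The displayed inequalities then say that $i\leftrightarrow j$. Let $f$ be the matrix of $\phi$, given by Lemma~\ref{lem:coeff} for the translation pair $(\mathrm{id},\mathrm{id})$. By Lemma~\ref{lem:cb}, we may cover the two families separately.

\emph{Bars of $W$.} Let $B'$ index the $\rho$-nontrivial bars $J_j$ that have a least element $t_j$. Then $r_j:=\rho(t_j)$ lies in $J_j$. Choose $u_j=\sum_ih_{ij}v_i\in V_{r_j}$ with $\phi(u_j)=w_j$. Suppose that $h_{ij}\ne0$. Then $r_j\notin b_i$, so $\rho^\star(b_i)\le b'_j$. For $s\notin d'_j$, the image of $u_j$ in $V_s$ lies in $\ker\phi$, so $\kappa(s)\notin d_i$. Thus $j\to i$.

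Let $j,j'\in B'$ with $d'_j\le d'_{j'}$ or $b'_j\le b'_{j'}$. In the second case $r_j\le r_{j'}$, so in both cases $r_j\in d'_{j'}$. If $r_j\in J_{j'}$, then $\sum_if_{j'i}h_{ij}=\delta_{j'j}$, because $\phi(u_j)=w_j$. Otherwise $r_j\in b'_{j'}$ and $j\ne j'$. Every term of the sum then vanishes, since $f_{j'i}\ne0$ forces $r_j\in b_i$. The columns of $h$ and $f$ have countable support. So Theorem~\ref{thm:matrix} applies with $(B',A,h,f)$ in place of $(A,B,f,g)$. Both bars of a resulting pair contain $r_j$.

\emph{Bars of $V$.} Let $A'$ index the $\kappa$-nontrivial bars. For $i\in A'$, the set $E_i=\kappa^\star(d_i)\setminus b_i$ is a nonempty initial part of $I_i$. For $Z\subseteq B$, put $W^Z=\bigoplus_{j\in Z}\sk_{J_j}$. Let $\Theta(Z)$ be the set of $i\in A'$ such that $v_i$ occurs in some $u\in V_s$ with $s\in E_i$ and $\phi(u)\in W^Z_s$. The hypothesis on the kernel gives $\Theta(\emptyset)=\emptyset$, and $\Theta$ preserves increasing unions.

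We claim that $D=\Theta(Z\cup\{j\})\setminus\Theta(Z)$ is countable. Each $i\in D$ has a witness $u_i\in V_{s_i}$, which we scale so that $\phi(u_i)\in w_j+W^Z_{s_i}$. If $i,i'\in D$ and $s_{i'}\le s_i$, then $\phi$ sends $u_i-\varphi_V(s_{i'},s_i)u_{i'}$ into $W^Z$. Since $i\notin\Theta(Z)$, the vector $v_i$ occurs in $u_{i'}$. So the nested sets $\{i\in D:s_i\ge s_{i'}\}$ are finite. They cover $D$, which proves the claim. It follows that adding countably many elements to $Z$ adds countably many to $\Theta(Z)$.

For $Y\subseteq A'$, let $Z(Y)=\{j:f_{ji}\ne0\text{ for some }i\in Y\}$, and call $Y$ \emph{closed} if $\Theta(Z(Y))\subseteq Y$. The empty set is closed, and so are increasing unions of closed sets. If we add one element to a closed set, iterate $Y\mapsto Y\cup\Theta(Z(Y))$, and take the union, we obtain a closed set with countably many new elements. Transfinite recursion therefore partitions $A'$ into countable sets $A_\xi$, indexed by ordinals, such that each $A_{<\xi}=\bigcup_{\eta<\xi}A_\eta$ is closed.

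Let $i\in A_\xi$ and $Z=Z(A_{<\xi})$, and take direct limits over $s\in E_i$. Since $i\notin\Theta(Z)$, the coefficient of $v_i$ is a functional on $\varinjlim V_s$ that vanishes on the preimage of $\varinjlim W^Z_s$. Hence it equals $\lambda_i\circ\phi$ for some functional $\lambda_i$ on $\varinjlim W_s$ that vanishes on $\varinjlim W^Z_s$. Put $g_{ij}=\lambda_i(w_j)$ if $J_j$ meets $E_i$, and $g_{ij}=0$ otherwise. We check the three conditions of Theorem~\ref{thm:matrix}.

(i) Let $g_{ij}\ne0$. Then $w_j$ survives in the limit, so $\kappa^\star(d_i)\le d'_j$. If $\rho^\star(b_i)\not\le b'_j$, then $\rho(t)\in b_i$ for some $t\in J_j$. In the limit, $w_j$ is then the image of a vector of $V_{\rho(t)}$, whose later images do not involve $v_i$. This contradicts $g_{ij}\ne0$. Thus $j\to i$.

(ii) Let $i'\not\ll i$. There is a point $s\in E_{i'}\setminus b_i$. Indeed, if $b_i\le b_{i'}$, any point of $E_{i'}$ will do, and if $d_i\le d_{i'}$, we take the larger of a point of $E_i$ and a point of $E_{i'}$. Every $j$ with $f_{ji}\ne0$ and $j\to i'$ satisfies $s\in I_i\cap J_j$. If $s\in I_i$, there are thus finitely many such $j$, and $\sum_jg_{i'j}f_{ji}=\lambda_{i'}(\phi_s(v_i))=\delta_{i'i}$. If $s\notin I_i$, there is no such $j$, and $i\ne i'$.

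(iii) An arc of $\Gamma$ from $A_\xi$ to $A_{\xi'}$ requires $\xi'\le\xi$. So each component lies in a single $A_\xi$.

Theorem~\ref{thm:matrix} gives the injection, and both bars of a resulting pair contain $E_i$.
\end{proof}

\subsection{A comparison of error bounds}

Table~\ref{table} compares Proposition~\ref{prop:real}(ii) with the undecorated bounds of \cite[Proposition 4.8]{HKLM}. The latter contain an extra factor $\theta(z)=\tau_R(\inf\{s:\tau(s)>z\})\ge z$, which moves $z$ to the top of any jump of $\tau$ that contains it.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
 & \cite{HKLM} & This paper\\
\hline
Modules & PFD & both interval decomposable, or both q-tame\\
\hline
Endpoint $z'$ in $W$ & $z'\le\tau_R(z)$ & $z'\le\tau_R(z)$\\
Endpoint $z$ in $V$ & $z\le\sigma_R\theta(z')$ & $z\le\sigma_R(z')$\\
\hline
Unmatched in $V$ & $y\le\sigma_R\tau_R(x)$ & $y\le\sigma_R\tau_R(x)$\\
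Unmatched in $W$ & $y'\le\tau_R\sigma_R\theta(x')$ & $y'\le\tau_R\sigma_R(x')$\\
\hline
\end{tabular}
\caption{Bounds for $(\tau,\sigma)$-interleaved modules over $\R$. Here $z$ and $z'$ are the births, or the deaths, of two matched bars.}
\label{table}
\end{table}

\end{document}
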